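\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{corint}[theoint]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\arc}{\mathsf{a}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Random lattices and arbitrary sets]{Points of a random lattice of large dimension in arbitrary sets}
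\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic law of the sum of an arbitrary function of bounded $L^2$-norm over a random unimodular lattice of dimension $n\to\infty$. As a consequence, the number of lattice points in any measurable set whose volume tends to infinity and is at most $(e/2)^ne^{-\sqrt n}$ satisfies a central limit theorem, and the constant $e/2$ is optimal. A.~Str\"ombergsson and A.~S\"odergren had treated subexponential volumes. For cubes of fixed side $\ell>1$, the limit is Gaussian up to $\ell=e^{2(1-\gamma)}$, and beyond this point it is a stable law whose index varies with $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The number of points of a random lattice in a given subset of $\R^n$ has been studied since C.~L.~Siegel~\cite{Si} showed that its mean is the volume of the set. C.~A.~Rogers~\cite{Ro1,Ro2} expressed the higher moments as infinite series, and deduced a Poisson limit law when the volume is fixed and $n\to\infty$ (see also \cite{So1,Ki}). More recently, A.~Str\"ombergsson and A.~S\"odergren~\cite{SS1} obtained a central limit theorem when the volume tends to infinity but remains $O_\epsilon(e^{\epsilon n})$ for every $\epsilon>0$.

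The case of general sets of exponential volume was left open. It is a natural range, since one enters it by dilating a set of volume $1$ by any fixed factor larger than $1$. The obstacle was identified in \cite{SS1}: for balls of volume $e^{cn}$, the $k$-th moment is asymptotically Gaussian only up to a threshold $c=c_k$, and $c_k$ tends to $0$. So the limit law cannot be read from the moments of the counting function.

We solve this problem without any assumption on the shape of the set. The answer depends on the distribution of the values of the Fourier transform of the set, and it is not always Gaussian.

Related limit theorems for affine lattices, primitive points and module lattices are proved in \cite{AGH,Ha,GSV}. Central limit theorems in fixed dimension for certain unbounded families of domains are in \cite{BG}, and random translates of $\Z^n$ for large $n$ are considered in \cite{Ji}.

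\subsection{Statement of the results}

Let $n\geq3$, and let $L$ be a random lattice of covolume $1$ in $\R^n$, distributed according to the invariant probability measure on $SL_n(\R)/SL_n(\Z)$. The \emph{centered Siegel transform} of $f\in L^1(\R^n)$ is the random variable
\[
\cS f=\cS f(L)=\sum_{v\in L\setminus\{0\}}f(v)-\int_{\R^n}f(x)\dd x.
\]
The operator $\cS$ extends by continuity to $L^2(\R^n)$ (see Section~\ref{sec_review}). It vanishes on odd functions, so we work with real even functions $f$. The Fourier transform $\wh f$ is then real and even too. For a measurable set $\Omega$ of finite volume, we write
\[
R(\Omega)=\cS\one_\Omega=|(L\setminus\{0\})\cap\Omega|-\vol(\Omega).
\]

\subsubsection{The case of the standard normalization}

Let $\psi(x)=e^{\ii x}-1-\ii x+x^2/2$, and define
\[
\Phi(f)=-\|f\|_2^2+\frac12\int_{\R^n}\psi(2f(x))\dd x+\frac12\int_{\R^n}\psi(2\wh f(\xi))\dd\xi.
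\]

\begin{theoint}[Characteristic functions]\label{theo_main}
Let $K>0$. As $n\to\infty$, we have
\[
\Ex\bigl(e^{\ii\cS f}\bigr)=e^{\Phi(f)}+o(1),
\]
uniformly for all real even functions $f\in L^2(\R^n)$ with $\|f\|_2\leq K$.
\end{theoint}

The variance of $\cS f$ is asymptotic to $2\|f\|_2^2$. Applied to the multiples $tf$, the theorem therefore determines the limit law of every sequence of Siegel transforms normalized by their standard deviations.

\begin{corint}[Central limit theorem]\label{coro_clt}
Let $\Omega_n\subset\R^n$ be measurable sets of finite volume $V_n\to\infty$. Put $s_n^2=V_n+\vol(\Omega_n\cap-\Omega_n)$, and let $\varphi_n$ be the real part of $\wh{\one_{\Omega_n}}$.
\begin{enumerate}
\item The random variables $R(\Omega_n)/s_n$ converge in law to a standard Gaussian if and only if
\begin{equation}\label{eq_lindeberg}
\lim_{n\to\infty}\frac1{V_n}\int_{|\varphi_n|>\epsilon\sqrt{V_n}}\varphi_n(\xi)^2\dd\xi=0\quad\text{for all }\epsilon>0.
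\end{equation}
\item This condition holds whenever $V_n\leq(e/2)^ne^{-\sqrt n}$.
\item For any $c>e/2$, it fails for the centered balls of volume $c^n$.
\end{enumerate}
\end{corint}

\begin{remark}
(1) The number $\log(e/2)$ is the constant of the entropic uncertainty principle, and it enters through the sharp Hausdorff--Young inequality of W.~Beckner~\cite{Be}.

(2) Consider a Poisson process of pairs $\pm x$, with one point per unit volume on average. The characteristic function of the centered sum of an even function $g$ over this process is $e^{\Psi(tg)}$, where
\[
\Psi(g)=\frac12\int_{\R^n}\bigl(e^{2\ii g(x)}-1-2\ii g(x)\bigr)\dd x.
\]
The two integrals in $\Phi(f)$ thus correspond to two independent Poisson contributions, from $L$ and from the dual lattice $L^*$. For the lengths of the shortest vectors, the asymptotic independence of $L$ and $L^*$ is due to Str\"ombergsson and S\"odergren~\cite{SS2}.
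\end{remark}

\subsubsection{The case of smaller normalizations and of cubes}

For large sets, most of the variance may come from rare lattices, and the typical size of $R(\Omega)$ may be exponentially smaller than $\vol(\Omega)^{1/2}$. The next statement requires no bound on the $L^2$-norms.

\begin{theoint}[Poisson model for the dual lattice]\label{theo_dual}
Let $f_n\in L^2(\R^n)$ be real even functions with $\|f_n\|_\infty\to0$. Assume that, for some $1<p<2$,
\[
\sup_n\int_{\R^n}\min\bigl(|\wh{f_n}|^2,|\wh{f_n}|^p\bigr)\dd\xi<\infty.
\]
Then $\Ex\bigl(e^{\ii\cS f_n}\bigr)=e^{\Psi(\wh{f_n})}+o(1)$.
\end{theoint}

We apply this to the cubes $Q_n=[-\ell/2,\ell/2]^n$. Let $\sinc x=\sin(\pi x)/(\pi x)$, and for $\alpha>1$ put
\[
\Lambda(\alpha)=\log\int_\R|\sinc x|^\alpha\dd x,\qquad H(\alpha)=\Lambda(\alpha)-\alpha\Lambda'(\alpha).
\]
We will see that $H$ is a decreasing bijection from $(1,2]$ to $[2(1-\gamma),\infty)$, where $\gamma$ is Euler's constant. Let $\ell_c=e^{2(1-\gamma)}=2.329\ldots$

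\begin{corint}[Limit laws for cubes]\label{coro_cube}
Fix $\ell>1$, and let $n\to\infty$.
\begin{itemize}
\item If $\ell<\ell_c$, then $R(Q_n)/\sqrt{2\ell^n}$ converges in law to a standard Gaussian.
\item If $\ell=\ell_c$, then $R(Q_n)/\sqrt{\ell^n}$ converges in law to a standard Gaussian.
\item If $\ell>\ell_c$, define $\alpha\in(1,2)$ by $H(\alpha)=\log\ell$, and let
\[
\sigma_n=\ell^ne^{n\Lambda'(\alpha)}\Bigl(\alpha\sqrt{2\pi n\Lambda''(\alpha)}\Bigr)^{-1/\alpha}.
\]
Then $R(Q_n)/\sigma_n$ converges in law to the symmetric $\alpha$-stable distribution with characteristic function
\[
t\mapsto\exp\Bigl(-2^{\alpha-1}\Gamma(1-\alpha)\cos\Bigl(\frac{\pi\alpha}2\Bigr)|t|^\alpha\Bigr).
\]
\end{itemize}
\end{corint}

\begin{remark}
(1) The same sequence of regimes, including the loss of half of the variance at the critical point, is known for sums of independent random exponentials \cite{BKL,BBM}. Once Theorem~\ref{theo_dual} is available, our computation follows the pattern of those papers. Stable laws caused by short vectors or small denominators also occur for the Epstein zeta function \cite{So2} and for the discrepancy of toral translations in boxes \cite{DF}.

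(2) We obtain no rate of convergence, and we do not treat cubes whose side tends to infinity.
\end{remark}

\subsection{Strategy of the proof}

The large moments of $\cS f$ come from lattices with a vector at which $f$ is very large, or with a dual vector at which $\wh f$ is very large. By the Poisson summation formula, both kinds of large values can be removed at a small cost in $L^1$. We are left with functions for which
\[
N(f)=\max\bigl(\|f\|_2,\|f\|_\infty,\|\wh f\|_\infty\bigr)
\]
is bounded, and for these we compute all the cumulants of $\cS f$.

By Rogers' formula, the $m$-th cumulant is a sum of integrals indexed by rational subspaces $W$ of $\R^m$. We have no useful bound for $\|f\|_1$, so these integrals cannot be estimated by taking absolute values. Instead we take the Fourier transform in some of the $m$ variables, and the matroid union theorem tells us which ones. Every term then turns out to be exponentially small, unless $W$ or $W^\perp$ is spanned by a vector of signs.

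\subsection{Organisation of the paper}

Section~\ref{sec_review} collects the classical results that we use. The integrals attached to rational subspaces are estimated in Section~\ref{sec_subspaces}, and the cumulants are computed in Section~\ref{sec_cumulants}. Theorems~\ref{theo_main} and~\ref{theo_dual} and Corollary~\ref{coro_clt} are deduced in Section~\ref{sec_law}, and cubes are treated in Section~\ref{sec_cubes}. Appendices~\ref{sec_ball} and~\ref{sec_sinc} contain two computations with special functions.

\medskip
\noindent\textbf{Notations.} We put $\wh f(\xi)=\int f(x)e^{-2\pi\ii x\cdot\xi}\dd x$. Norms and volumes refer to the Lebesgue measure. The $m$-th cumulant of a random variable $X$ is $\kappa_m(X)$. For a set $B$, we abbreviate $(B\setminus\{i\})\cup\{j\}$ to $B-i+j$. Implied constants depend only on the parameters shown as subscripts.

\section{Quick review of Siegel transforms}\label{sec_review}

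Siegel's mean value theorem \cite{Si} states that $\cS f$ is defined almost surely and has mean zero for $f\in L^1(\R^n)$. Applied to $|f|$, it gives
\begin{equation}\label{eq_L1}
\Ex|\cS f|\leq2\|f\|_1.
\end{equation}

Let $W$ be a rational subspace of $\R^m$. We view $W\otimes\R^n$ as a subspace of $(\R^n)^m$, and we give it the Lebesgue measure $\dd x$ for which $(W\cap\Z^m)\otimes\Z^n$ has covolume $1$. For $W=0$ this is the Dirac mass. Rogers' formula \cite{Ro1}, in the form given in \cite{SS1}, is the following. The finiteness assertion is due to W.~M.~Schmidt~\cite{Sc}.

\begin{proposition}[Rogers' formula]\label{propo_rogers}
Let $1\leq m<n$, and let $F\geq0$ be a Borel function on $(\R^n)^m$. Then
\[
\Ex\sum_{v_1,\ldots,v_m\in L}F(v_1,\ldots,v_m)=\sum_W\int_{W\otimes\R^n}F(x)\dd x,
\]
where $W$ runs over all the rational subspaces of $\R^m$. Both sides are finite if $F$ is bounded and compactly supported.
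\end{proposition}

For real $f\in L^1\cap L^2$, the case $m=2$ gives
\[
\Ex\bigl((\cS f)^2\bigr)=\sum_{\substack{a\geq1,\ b\neq0\\ \gcd(a,b)=1}}\int f(ax)f(bx)\dd x\leq2\zeta(n/2)^2\|f\|_2^2.
\]
So $\cS$ extends to $L^2(\R^n)$, with norm bounded independently of $n$. The map $L\mapsto L^*$ preserves the law of $L$. Hence the identity
\begin{equation}\label{eq_poisson}
\cS f(L)=\cS\wh f(L^*),
\end{equation}
which is the Poisson summation formula for Schwartz functions, holds almost surely for every $f\in L^2(\R^n)$.

For a Schwartz function $f$, let
\[
I_W(f)=\int_{W\otimes\R^n}f(x_1)\cdots f(x_m)\dd x.
\]
Put $E=\{1,\ldots,m\}$. We call $W$ \emph{connected} if there is no subset $A$ of $E$, other than $\emptyset$ and $E$, such that $W=(W\cap\R^A)\oplus(W\cap\R^{E\setminus A})$.

\begin{lemma}\label{lemma_connected}
For a real Schwartz function $f$ and $2\leq m<n$, we have
\[
\kappa_m(\cS f)=\sum_{W\subset\R^m\text{ connected}}I_W(f).
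\]
\end{lemma}

\begin{proof}
A ball of radius $1/2$ contains no more lattice points than the centered ball of radius $1$. So $\sum_{v\in L}|f(v)|$ is at most a constant times the number of points in the latter ball, and it has finite moments of all orders less than $n$. Proposition~\ref{propo_rogers} therefore gives
\[
\Ex\Bigl(\sum_{v\in L}f(v)\Bigr)^m=\sum_WI_W(f),
\]
with absolute convergence.

The subsets $A$ for which the coordinate projection onto $\R^A$ preserves $W$ form a Boolean algebra. Hence $W$ is, in a unique way, a direct sum of connected subspaces indexed by the blocks of a partition of $E$. The integral $I_W(f)$ factors accordingly. This is the relation between moments and cumulants for $\sum_{v\in L}f(v)$, and this sum differs from $\cS f$ by a constant.
\end{proof}

Finally, we recall Beckner's inequality \cite{Be}. If $1<p<2$ and $1/p+1/q=1$, then
\begin{equation}\label{eq_beckner}
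\|\wh g\|_q\leq\beta_p^{\,n}\|g\|_p,\qquad\beta_p=\bigl(p^{1/p}q^{-1/q}\bigr)^{1/2}<1,
\end{equation}
for all $g\in L^p(\R^n)$. We note that $\beta_{3/2}^3=\sqrt3/2$ and $\beta_{4/3}^8=16/27$.

\section{Integrals over rational subspaces}\label{sec_subspaces}

In this section, $m\geq2$, the subspace $W\subset\R^m$ is rational of dimension $r$, and $f$ is a Schwartz function with $N(f)\leq1$. Complements are taken in $E$.

For $A\subset E$, let $\rk(A)$ be the dimension of the projection of $W$ to $\R^A$. A \emph{basis} is a subset $B\subset E$ such that $W\to\R^B$ is an isomorphism. We then denote by $\Delta_B$ the index in $\Z^B$ of the image of $W\cap\Z^m$. It is a positive integer, and the measure on $W\otimes\R^n$ is $\Delta_B^{-n}\dd x_B$, where $x_B=(x_i)_{i\in B}$.

Given a basis $B$, the spaces $W$ and $W^\perp$ are defined respectively by equations
\begin{equation}\label{eq_equations}
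x_j=\sum_{i\in B}c_{ji}x_i\quad(j\notin B),\qquad\qquad\xi_i=-\sum_{j\notin B}c_{ji}\xi_j\quad(i\in B).
\end{equation}
We have $c_{ji}\neq0$ exactly when $B-i+j$ is a basis. We then say that this basis is \emph{adjacent} to $B$, and Cramer's rule gives
\begin{equation}\label{eq_cramer}
|c_{ji}|=\Delta_{B-i+j}/\Delta_B.
\end{equation}

For each $W$, we fix two bases $B_1$ and $B_2$ such that $|B_1\cup B_2|$ is as large as possible. Let $h(W)$ be the maximum of $\Delta_B$ over $B=B_1$ and the bases adjacent to $B_1$.

\begin{theorem}\label{theo_bound}
We have
\begin{equation}\label{eq_bound1}
|I_W(f)|\leq h(W)^{-n/(2m)}.
\end{equation}
If moreover $h(W)=1$, the subspace $W$ is connected and $2\leq r\leq m-2$, then
\begin{equation}\label{eq_bound2}
|I_W(f)|\leq(\sqrt3/2)^{n/(2m)}.
\end{equation}
\end{theorem}

\subsection{A partial Fourier transform}

We say that a basis $B$ is \emph{adapted} to $A\subset E$ if $|B\cap A|=\rk(A)$. Equivalently, $c_{ji}=0$ for all $j\in A\setminus B$ and $i\in B\setminus A$.

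Let $U$ be the projection of $W$ to $\R^A$, and let $U'$ be the projection of $W^\perp$ to $\R^{A^c}$. If $B$ is adapted to $A$, then \eqref{eq_equations} shows that $x_{B\cap A}$ is a system of coordinates on $U$, and that $\xi_{A^c\setminus B}$ is one on $U'$. We consider the measure
\[
\dd\omega=\Delta_B^{-n}\dd x_{B\cap A}\dd\xi_{A^c\setminus B}
\]
on $(U\oplus U')\otimes\R^n$.

\begin{lemma}\label{lemma_fourier}
The measure $\omega$ does not depend on the basis $B$ adapted to $A$, and
\begin{equation}\label{eq_fourier}
I_W(f)=\int\prod_{i\in A}f(x_i)\prod_{j\in A^c}\wh f(\xi_j)\,
\exp\Bigl(2\pi\ii\sum_{\substack{i\in B\cap A\\ j\in A^c\setminus B}}c_{ji}\,x_i\cdot\xi_j\Bigr)\dd\omega.
\end{equation}
\end{lemma}

\begin{proof}
Write $I_W(f)$ in the coordinates $x_B$, and apply Fourier inversion to $f(x_j)$ for $j\in A^c\setminus B$. For $i\in B\setminus A$, the variable $x_i$ then occurs only in $f(x_i)$ and in the exponential. Integration over $x_i$ produces $\wh f(\xi_i)$, with $\xi_i$ given by \eqref{eq_equations}. This proves \eqref{eq_fourier}.

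Let $B'$ be another basis adapted to $A$. The change of coordinates $x_B\mapsto x_{B'}$ on $W$ is block triangular, so
\begin{equation}\label{eq_jacobians}
\Delta_{B'}/\Delta_B=\delta\delta'.
\end{equation}
Here $\delta$ is the absolute determinant of $x_{B\cap A}\mapsto x_{B'\cap A}$ on $U$, and $\delta'$ is that of $x_{B\setminus A}\mapsto x_{B'\setminus A}$ on $W\cap\R^{A^c}$. Now $U'$ is the orthogonal complement of $W\cap\R^{A^c}$ in $\R^{A^c}$. Up to signs and a common factor, the Pl\"ucker coordinates of a subspace are those of its orthogonal complement at the complementary indices. Hence $\delta'$ is also the absolute determinant of $\xi_{A^c\setminus B}\mapsto\xi_{A^c\setminus B'}$ on $U'$, and $B'$ defines the same measure as $B$.
\end{proof}

To treat both kinds of variables together, we put
\[
(y_i,F_i)=\begin{cases}(x_i,|f(x_i)|)&\text{if }i\in A,\\ (\xi_i,|\wh f(\xi_i)|)&\text{if }i\notin A,\end{cases}
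\qquad B^\sharp=(B\cap A)\cup(A^c\setminus B).
\]
Then $\dd\omega=\Delta_B^{-n}\dd y_{B^\sharp}$ for each adapted basis $B$. A probability measure $\lambda$ on the set of bases adapted to $A$ will be called \emph{balanced} if
\[
\sum_B\lambda_B\one_{B^\sharp}(i)\leq\frac12\quad\text{for all }i\in E.
\]
The next lemma is the usual interpolation between bases in the theory of Brascamp--Lieb inequalities (see \cite{BL,Ba}).

\begin{lemma}\label{lemma_holder}
If $\lambda$ is balanced, then
\begin{equation}\label{eq_holder}
|I_W(f)|\leq\int\prod_B\Bigl(\prod_{i\in B^\sharp}F_i^2\Bigr)^{\lambda_B}\dd\omega\leq\prod_B\Delta_B^{-n\lambda_B}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq_fourier}, because $F_i\leq1$ and the total exponent of each $F_i$ is at most $1$. The second one follows from H\"older's inequality and $\|f\|_2=\|\wh f\|_2\leq1$.
\end{proof}

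\subsection{The exchange graph of a pair of bases}

Let $C=B_1\cap B_2$ and $D=(B_1\cup B_2)^c$. We use the exchange graph familiar from matroid partition algorithms. Its vertex set is $E$, and for $k\in\{1,2\}$ it has an arc $\arc=(j\to i)$ of colour $k$ whenever $j\notin B_k$, $i\in B_k$ and
\[
B_\arc=B_k-i+j
\]
is a basis. Both $B_1$ and $B_2$ are adapted to a set $A$ exactly when no arc leaves $A$. We call $A$ \emph{admissible} if no arc leaves $A$, $D\subset A$ and $A\cap C=\emptyset$.

\begin{lemma}\label{lemma_admissible}
Admissible sets exist. For each of them, the sets $B_1^\sharp$ and $B_2^\sharp$ are disjoint, and they do not meet $C\cup D$.
\end{lemma}

\begin{proof}
The matroid union theorem of Nash-Williams and Edmonds \cite[Chapter 42]{Sch} states that the largest size of a union of two bases is
\[
\min_{A\subset E}\bigl(2\rk(A)+|A^c|\bigr).
\]
Let $A$ attain this minimum. Since
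\[
|B_1\cup B_2|=|B_1\cap A|+|B_2\cap A|+|A^c|-|C\cap A|-|D\setminus A|
\]
and $|B_k\cap A|\leq\rk(A)$, the set $A$ is admissible. The second assertion is immediate from the definition of $B_k^\sharp$.
\end{proof}

In particular, the measure $\lambda^0$ which gives mass $1/2$ to each of $B_1$ and $B_2$ is balanced. We call an arc $j\to i$ \emph{crossing} if some admissible set contains $i$ but not $j$.

\begin{lemma}\label{lemma_noncrossing}
Let $A$ be admissible, and let $\arc$ be an arc which is not crossing. There is a balanced measure $\lambda^\arc$ which gives mass at least $1/(2m)$ to $B_\arc$.
\end{lemma}

\begin{proof}
Write $\arc=(j\to i)$, and consider the set of vertices which can be reached from $D\cup\{i\}$. No arc leaves it. Since $\arc$ is not crossing, this set contains $j$ or meets $C$. Also $C$ cannot be reached from $D$, because $A$ is admissible. So $\arc$ belongs to a directed walk with at most $m$ arcs, of one of the following types:
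\begin{itemize}
\item a closed walk, which lies either entirely in $A$ or entirely in $A^c$;
\item a walk from some $z\in D$ to $i$, which lies in $A$;
\item a walk from $j$ to some $z\in C$, which lies in $A^c$.
\end{itemize}

Let $\arc'=(j'\to i')$ be an arc of this walk, of colour $k$. Its endpoints are on the same side of $A$, so $B_{\arc'}$ is adapted to $A$. Moreover
\[
\one_{B_{\arc'}^\sharp}-\one_{B_k^\sharp}=\pm(\one_{\{j'\}}-\one_{\{i'\}}),
\]
with the sign $+$ in $A$ and the sign $-$ in $A^c$.

Start from $\lambda^0$, and move a mass $1/(2m)$ from $B_k$ to $B_{\arc'}$ for each arc $\arc'$ of the walk. The result is a probability measure $\lambda^\arc$. By telescoping, the function $\sum_B\lambda_B\one_{B^\sharp}$ does not change in the first case. In the other two cases it increases only at $z$, where it goes from $0$ to $1/(2m)$. Hence $\lambda^\arc$ is balanced.
\end{proof}

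For a crossing arc, the saving comes from the oscillating factor in \eqref{eq_fourier}.

\begin{lemma}\label{lemma_crossing}
If $\arc$ is a crossing arc of colour $1$, then $|I_W(f)|\leq\beta_{4/3}^{\,n}\Delta_{B_\arc}^{-n/4}$.
\end{lemma}

\begin{proof}
Write $\arc=(j_0\to i_0)$, and choose an admissible set $A$ with $i_0\in A$ and $j_0\notin A$. We use \eqref{eq_fourier} with $B=B_1$. Put $P_k=B_k\cap A$ and $P_k'=A^c\setminus B_k$, so that $P_1\cap P_2=P_1'\cap P_2'=\emptyset$. Let $\delta$ and $\delta'$ be as in \eqref{eq_jacobians}, with $B'=B_2$. Then
\[
I_W(f)=\Delta_{B_1}^{-n}\int\prod_{i\in A}f(x_i)\,G(x_{P_1})\dd x_{P_1},
\]
where $G$ denotes the integral over $\xi_{P_1'}$. Since $|f|\leq1$, the Cauchy--Schwarz inequality gives
\begin{align}
\Delta_{B_1}^{2n}|I_W(f)|^2&\leq\int\prod_{i\in P_2}|f(x_i)|^2\dd x_{P_1}\int\prod_{i\in P_1}|f(x_i)|^2\,|G|^2\dd x_{P_1}\notag\\
&\leq\delta^{-n}\sup\int|f(x_{i_0})|^2\,|G|^2\dd x_{i_0},\label{eq_cs}
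\end{align}
where the supremum is over the variables $x_i$ with $i\in P_1\setminus\{i_0\}$. We now fix these variables.

Consider the linear map $\xi_{P_1'}\mapsto\sum_{j\in P_1'}c_{ji_0}\xi_j$, which is onto $\R^n$ because $c_{j_0i_0}\neq0$. As a function of $x_{i_0}$, the integral $G$ is the inverse Fourier transform of a function $\rho$. This $\rho$ is the density of the image, under the above map, of a complex measure whose modulus is $\prod_{j\in A^c}|\wh f(\xi_j)|\dd\xi_{P_1'}$. For $k\in\{1,2\}$, let $\rho_k$ be the density of the image of
\[
\prod_{j\in P_k'}|\wh f(\xi_j)|^2\dd\xi_{P_1'}.
\]
Since $|\wh f|\leq1$, the Cauchy--Schwarz inequality on the fibres gives $|\rho|\leq(\rho_1\rho_2)^{1/2}$.

We have $\|\rho_1\|_1\leq1$ and $\|\rho_2\|_1\leq(\delta')^{-n}$. Put $c=c_{j_0i_0}$. The function $\rho_1$ is the convolution of $|c|^{-n}|\wh f(\cdot/c)|^2$ with a positive measure of mass at most $1$, so $\|\rho_1\|_\infty\leq|c|^{-n}$. Therefore
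\[
\|\rho\|_{4/3}\leq\|\rho_1\|_2^{1/2}\|\rho_2\|_1^{1/2}\leq|c|^{-n/4}(\delta')^{-n/2}.
\]
By \eqref{eq_beckner}, the last integral in \eqref{eq_cs} is at most
\[
\|f\|_4^2\,\|\wh\rho\|_4^2\leq\beta_{4/3}^{\,2n}|c|^{-n/2}(\delta')^{-n}.
\]
With \eqref{eq_cramer} and \eqref{eq_jacobians}, we conclude that
\[
|I_W(f)|\leq\beta_{4/3}^{\,n}\,\Delta_{B_1}^{-n/4}\Delta_{B_2}^{-n/2}\Delta_{B_\arc}^{-n/4}.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{theo_bound}}

Lemma~\ref{lemma_holder}, applied to $\lambda^0$, gives $|I_W(f)|\leq\Delta_{B_1}^{-n/2}$. Every basis adjacent to $B_1$ is $B_\arc$ for an arc $\arc$ of colour $1$, and we have $|I_W(f)|\leq\Delta_{B_\arc}^{-n/(2m)}$. This follows from Lemma~\ref{lemma_crossing} if $\arc$ is crossing, and from Lemmas~\ref{lemma_holder} and~\ref{lemma_noncrossing} otherwise. So \eqref{eq_bound1} holds.

Now assume that $h(W)=1$, that $W$ is connected and that $2\leq r\leq m-2$. Then $m\geq4$, $\Delta_{B_1}=1$, and the coefficients $c_{ji}$ attached to $B_1$ are $0$ or $\pm1$. If some arc of colour $1$ is crossing, then \eqref{eq_bound2} follows from Lemma~\ref{lemma_crossing}, because $\beta_{4/3}^8<\sqrt3/2$. We assume that there is no such arc, and we fix an admissible set $A$.

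The arcs of colour $1$ form a connected bipartite graph on $B_1\sqcup B_1^c$, since otherwise the equations \eqref{eq_equations} would split $W$. None of these arcs leaves $A$ or enters $A$. Hence $A=E$ or $A=\emptyset$.

If $A=E$, we choose two distinct arcs $\arc,\arc'$ of colour $1$ with the same tail, which is possible because $|B_1|\geq2$. If $A=\emptyset$, we choose two with the same head, which is possible because $|B_1^c|\geq2$. In both cases, there are a set $T$ and distinct indices $s,s',s''\notin T$ such that
\[
B_1^\sharp=T\cup\{s,s'\},\qquad B_\arc^\sharp=T\cup\{s',s''\},\qquad B_{\arc'}^\sharp=T\cup\{s,s''\}.
\]
By \eqref{eq_equations}, the variable $y_{s''}$ is the sum of $\pm y_s\pm y_{s'}$ and a linear function of $y_T$.

The measure $\lambda=(\lambda^0+\lambda^\arc+\lambda^{\arc'})/3$ is balanced, and it gives mass at least $1/(6m)$ to each of these three bases. In the integral in \eqref{eq_holder}, we take the exponent $1/(6m)$ from each of the three corresponding factors. Their product is
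\[
\Bigl((F_sF_{s'}F_{s''})^{4/3}\prod_{i\in T}F_i^2\Bigr)^{1/(2m)}.
\]
We apply H\"older's inequality with this product kept as a single factor. The other factors contribute at most $1$, so
\[
|I_W(f)|^{2m}\leq\sup_{z\in\R^n}\iint g(y)g(y')g(\pm y\pm y'+z)\dd y\dd y',
\]
where $g=|f|^{4/3}$ if $A=E$ and $g=|\wh f|^{4/3}$ if $A=\emptyset$. By Plancherel's formula and H\"older's inequality, the right-hand side is at most $\|\wh g\|_3^3$. Since $\|g\|_{3/2}\leq1$, it is at most $(\sqrt3/2)^n$ by \eqref{eq_beckner}. This proves \eqref{eq_bound2}. \qed

\section{Asymptotic expansion of the cumulants}\label{sec_cumulants}

\begin{theorem}\label{theo_cumulants}
Let $m\geq2$ and $n\geq2m(m^2+2)$. For every real even Schwartz function $f$ on $\R^n$, we have
\[
\kappa_m(\cS f)=M_m(f)+O_m\bigl((\sqrt3/2)^{n/(2m)}N(f)^m\bigr),
\]
where $M_2(f)=2\|f\|_2^2$ and
\[
M_m(f)=2^{m-1}\Bigl(\int f(x)^m\dd x+\int\wh f(\xi)^m\dd\xi\Bigr)\quad\text{for }m\geq3.
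\]
\end{theorem}

\begin{proof}
By homogeneity, we may assume that $N(f)\leq1$. We start from Lemma~\ref{lemma_connected}.

A subspace $W$ is determined by $B_1$ and the coefficients $c_{ji}$. By \eqref{eq_cramer}, at most $2^m(2h+1)^{m^2}$ subspaces satisfy $h(W)=h$. So \eqref{eq_bound1} shows that those with $h(W)\geq2$ contribute at most
\[
\sum_{h\geq2}2^m(2h+1)^{m^2}h^{-n/(2m)}\ll_m2^{-n/(2m)}.
\]

There are $O_m(1)$ subspaces with $h(W)=1$. The connected ones of dimension between $2$ and $m-2$ are covered by \eqref{eq_bound2}. The subspaces $0$ and $\R^m$ are not connected.

The connected lines with $h(W)=1$ are the $2^{m-1}$ lines spanned by a vector in $\{\pm1\}^m$. Each of them contributes $\int f^m$, since $f$ is even. The connected hyperplanes with $h(W)=1$ are the orthogonal complements of these lines. Each of them contributes $\int\wh f^{\,m}$, by \eqref{eq_fourier} with $A=\emptyset$. The two families coincide if $m=2$, and they are disjoint if $m\geq3$.
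\end{proof}

\section{Proof of the convergences in law}\label{sec_law}

We will use the elementary bounds
\begin{equation}\label{eq_psi}
|\psi(x)|\leq\min(x^2,|x|^3),\qquad|\psi'(x)|=|e^{\ii x}-1-\ii x|\leq\min(2|x|,x^2).
\end{equation}
They show that $\Phi$ is bounded and Lipschitz on each ball of $L^2(\R^n)$, uniformly in $n$. To prove Theorem~\ref{theo_main}, it is enough to consider an arbitrary sequence of real even functions $f_n$ with $\|f_n\|_2\leq K$, and to show that
\begin{equation}\label{eq_goal}
\Ex\bigl(e^{\ii\cS f_n}\bigr)-e^{\Phi(f_n)}\longrightarrow0.
\end{equation}

\subsection{The bounded case}\label{ssec_bounded}

Assume first that $N(f_n)\leq K$. Multiplication by $e^{-\pi\epsilon|x|^2}$ does not increase $N$, and neither does convolution with the Fourier transform of this Gaussian. Applying both operations with $\epsilon$ small enough, we obtain a real even Schwartz function within $1/n$ of $f_n$ in $L^2$. So we may assume that $f_n$ is a Schwartz function.

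We have $|M_m(f_n)|\leq(2K)^m$. It suffices to prove \eqref{eq_goal} along any subsequence for which every $M_m(f_n)$ has a limit $\mu_m$. By Theorem~\ref{theo_cumulants}, all the moments of $\cS f_n$ then converge, and the limiting moments have the entire generating function
\[
z\mapsto\exp\Bigl(\sum_{m\geq2}\mu_m\frac{z^m}{m!}\Bigr).
\]
By the method of moments, $\Ex(e^{\ii\cS f_n})$ tends to the value of this function at $z=\ii$. On the other hand,
\[
\Phi(f_n)=\sum_{m\geq2}M_m(f_n)\frac{\ii^m}{m!}\longrightarrow\sum_{m\geq2}\mu_m\frac{\ii^m}{m!}
\]
by dominated convergence. This proves \eqref{eq_goal} in this case.

\subsection{End of the proof of Theorem \ref{theo_main}}

We omit the index $n$. For $T\geq1$, let
\[
u=f\one_{|f|>T},\qquad v=\wh f\one_{|\wh f|>T},\qquad g=f-u-\wh v.
\]
Then $\|u\|_1$ and $\|v\|_1$ are at most $K^2/T$, and $\wh g=\wh f-v-\wh u$. It follows that
\[
\|g\|_2\leq2K,\qquad\|g\|_\infty\leq T+K^2,\qquad\|\wh g\|_\infty\leq T+K^2.
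\]
So Section~\ref{ssec_bounded} applies to $g$ when $T$ is fixed. By \eqref{eq_L1} and \eqref{eq_poisson},
\[
\Ex|\cS f-\cS g|\leq2\|u\|_1+2\|v\|_1\leq4K^2/T.
\]

It remains to compare $\Phi(g)$ with $\Phi(f)$. We have $\int fu=\|u\|_2^2$, $\int f\wh v=\|v\|_2^2$ and $|\int u\wh v|\leq\|u\|_1\|v\|_1$. Hence
\[
\|g\|_2^2=\|f\|_2^2-\|u\|_2^2-\|v\|_2^2+O_K(1/T).
\]
The functions $u$ and $f-u$ have disjoint supports, and $\|g-(f-u)\|_\infty\leq K^2/T$. So \eqref{eq_psi} gives
\[
\frac12\int\psi(2f)=\frac12\int\psi(2(f-u))+\frac12\int\psi(2u)=\frac12\int\psi(2g)+\|u\|_2^2+O_K(1/T).
\]
In the same way,
\[
\frac12\int\psi(2\wh f)=\frac12\int\psi(2\wh g)+\|v\|_2^2+O_K(1/T).
\]
Therefore $\Phi(f)=\Phi(g)+O_K(1/T)$. Letting first $n$ and then $T$ tend to infinity, we obtain \eqref{eq_goal}. \qed

\subsection{Proof of Corollary \ref{coro_clt}}

Let $f_n=(\one_{\Omega_n}+\one_{-\Omega_n})/(2s_n)$. Then
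\[
\cS f_n=R(\Omega_n)/s_n,\qquad\wh{f_n}=\varphi_n/s_n,\qquad\|f_n\|_2^2=1/2,
\]
and $V_n\leq s_n^2\leq2V_n$. Since $\|f_n\|_\infty\to0$, Theorem~\ref{theo_main} and \eqref{eq_psi} give
\begin{equation}\label{eq_sets}
\Ex\bigl(e^{\ii tR(\Omega_n)/s_n}\bigr)=\exp\Bigl(-\frac{t^2}2+\frac12\int\psi(2t\wh{f_n})\Bigr)+o(1)
\end{equation}
for every fixed real $t$.

If \eqref{eq_lindeberg} holds, the integral in \eqref{eq_sets} tends to $0$ by \eqref{eq_psi}. Conversely, assume that the limit law is the standard Gaussian. Taking absolute values in \eqref{eq_sets} with $t=1$, we find that $\int\operatorname{Re}\psi(2\wh{f_n})\to0$. The function $\operatorname{Re}\psi(x)=\cos x-1+x^2/2$ is non-negative, and it is $\gg_\epsilon x^2$ for $|x|\geq\epsilon$. So \eqref{eq_lindeberg} holds, and (1) is proved.

For (2), let $n$ be large, and put $\theta=n^{-1/3}$, $1/p=1/2+\theta$ and $1/q=1/2-\theta$. The quantity $\log\beta_p$ is an odd function of $\theta$, and
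\[
\log\beta_p=-\theta\log(e/2)+O(\theta^3).
\]
The function $f_n$ vanishes outside a set of volume at most $2V_n$, so $\|f_n\|_p\leq(2V_n)^\theta$. By \eqref{eq_beckner},
\[
\|\wh{f_n}\|_q\ll\bigl(V_n(2/e)^n\bigr)^\theta\leq\exp(-n^{1/6}).
\]
Hence
\[
\int_{|\wh{f_n}|>\epsilon}|\wh{f_n}|^2\leq\epsilon^{2-q}\|\wh{f_n}\|_q^q\longrightarrow0,
\]
which gives \eqref{eq_lindeberg}.

For (3), Proposition~\ref{propo_ball} provides a set of volume $1$ on which the integral of $\varphi_n^2$ is at least $\eta V_n$, with $\eta>0$ independent of the large integer $n$. The part of this set where $|\varphi_n|\leq\epsilon\sqrt{V_n}$ contributes at most $\epsilon^2V_n$. So \eqref{eq_lindeberg} fails when $\epsilon^2<\eta$. \qed

\subsection{Proof of Theorem \ref{theo_dual}}

Let $K$ be the supremum in the statement, and let $q$ be the exponent conjugate to $p$. Fix $T\geq1$, and put
\[
v_n=\wh{f_n}\one_{|\wh{f_n}|>T},\qquad g_n=f_n-\wh{v_n}.
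\]
Then $\wh{g_n}=\wh{f_n}-v_n$, and for large $n$ we have
\[
\|v_n\|_p^p\leq K,\qquad\|v_n\|_1\leq KT^{1-p},\qquad\|g_n\|_2^2\leq KT^{2-p},\qquad\|g_n\|_\infty\leq K+1.
\]
By \eqref{eq_beckner}, $\|\wh{v_n}\|_q\to0$. Since also $\|f_n\|_\infty\to0$, the volume of the set where $|g_n|>\epsilon$ tends to $0$ for each $\epsilon>0$. From
\[
\int|g_n|^3\leq\epsilon\|g_n\|_2^2+(K+1)^3\vol\{|g_n|>\epsilon\},
\]
we deduce that $\int\psi(2g_n)\to0$. By Plancherel's formula, this means that $\Phi(g_n)=\Psi(\wh{g_n})+o(1)$. Theorem~\ref{theo_main} now gives
\[
\Ex\bigl(e^{\ii\cS g_n}\bigr)=e^{\Psi(\wh{g_n})}+o(1).
\]
By \eqref{eq_L1}, \eqref{eq_poisson} and \eqref{eq_psi}, both $\Ex|\cS f_n-\cS g_n|$ and $|\Psi(\wh{f_n})-\Psi(\wh{g_n})|$ are at most $2KT^{1-p}$. The real part of $\Psi$ is never positive, so the theorem follows by letting $T\to\infty$. \qed

\section{The case of cubes}\label{sec_cubes}

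We now prove Corollary~\ref{coro_cube}. We have
\[
\wh{\one_{Q_n}}(\xi)=\ell^n\prod_{k=1}^n\sinc(\ell\xi_k).
\]
For $1<\alpha\leq2$, let $\Prob_\alpha$ be the probability measure on $\R^n$ whose density is proportional to $|\wh{\one_{Q_n}}|^\alpha$. Under $\Prob_\alpha$, the variables $X_k=\log|\sinc(\ell\xi_k)|$ are independent and identically distributed. Their law is absolutely continuous, with mean $\Lambda'(\alpha)<0$ and variance $\Lambda''(\alpha)>0$. We put
\[
Y_n=X_1+\cdots+X_n-n\Lambda'(\alpha).
\]

The function $H$ is strictly decreasing, because $H'(\alpha)=-\alpha\Lambda''(\alpha)$. It tends to infinity as $\alpha\to1$, because $H\geq\Lambda$. Finally $\Lambda(2)=0$, and Proposition~\ref{propo_sinc} gives
\[
H(2)=-2\Lambda'(2)=2(1-\gamma)=\log\ell_c.
\]

\subsection{The Gaussian case}

Let $\ell\leq\ell_c$ and $f_n=\one_{Q_n}/\sqrt{2\ell^n}$. The measure $\Prob_2$ has density $2|\wh{f_n}|^2$, and
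\[
\log|\wh{f_n}|=Y_n+\frac n2\log\frac\ell{\ell_c}-\frac{\log2}2.
\]
In \eqref{eq_sets}, we can write
\[
\frac12\int\psi(2t\wh{f_n})\dd\xi=\frac14\int\frac{\psi(2t\wh{f_n})}{|\wh{f_n}|^2}\dd\Prob_2.
\]
The function $y\mapsto\psi(2ty)/y^2$ is bounded. It tends to $0$ as $y\to0$, and to $2t^2$ as $|y|\to\infty$.

If $\ell<\ell_c$, then $\wh{f_n}\to0$ in probability by the law of large numbers, so the expression above tends to $0$. If $\ell=\ell_c$, the central limit theorem for $Y_n$ shows that each of the events $|\wh{f_n}|<\epsilon$ and $|\wh{f_n}|>1/\epsilon$ has probability tending to $1/2$, so the expression tends to $t^2/4$. The limits in \eqref{eq_sets} are therefore $e^{-t^2/2}$ and $e^{-t^2/4}$ respectively, as claimed.

\subsection{The stable case}

Let $\ell>\ell_c$ and $H(\alpha)=\log\ell$. Put $\tau_n=\alpha\sqrt{2\pi n\Lambda''(\alpha)}$ and $f_n=\one_{Q_n}/\sigma_n$. Since
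\[
\log\ell+\Lambda'(\alpha)=\Lambda(\alpha)+(1-\alpha)\Lambda'(\alpha)>0,
\]
we have $\sigma_n\to\infty$, that is, $\|f_n\|_\infty\to0$. The choice of $\alpha$ and $\sigma_n$ gives
\[
\|\wh{f_n}\|_\alpha^\alpha=\tau_n,\qquad|\wh{f_n}|=\tau_n^{1/\alpha}e^{Y_n}.
\]
Let $\nu_n$ be $\tau_n$ times the law of $\wh{f_n}$ under $\Prob_\alpha$. Then
\begin{equation}\label{eq_nu}
\int_{\R^n}\phi(\wh{f_n}(\xi))\dd\xi=\int_{\R\setminus\{0\}}\phi(y)|y|^{-\alpha}\dd\nu_n(y)
\end{equation}
whenever the integrals converge absolutely.

The local limit theorem of C.~Stone~\cite{St}, for non-lattice distributions with finite variance, states that
\[
\tau_n\Prob_\alpha\bigl(Y_n\in[x,x+b]\bigr)=\alpha b\exp\Bigl(-\frac{x^2}{2n\Lambda''(\alpha)}\Bigr)+o(1)
\]
for each fixed $b>0$, uniformly for $x\in\R$. Since $\log\tau_n=o(\sqrt n)$, it follows that
\begin{equation}\label{eq_local}
\nu_n\{y_1\leq|y|\leq y_2\}\longrightarrow\alpha\log(y_2/y_1)\qquad(0<y_1<y_2),
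\end{equation}
and also that
\begin{equation}\label{eq_uniform}
\sup_n\sup_{k\in\Z}\nu_n\{e^k\leq|y|\leq e^{k+1}\}<\infty.
\end{equation}

We next show that $\nu_n$ is asymptotically symmetric. Let $w(X_1)$ be the conditional expectation, given $X_1$, of the sign of $\sinc(\ell\xi_1)$. Under $\Prob_\alpha$, the variable $\sinc(\ell\xi_1)$ has a positive density almost everywhere on $(-1/5,1/5)$. So the mean $\varrho$ of $|w(X_1)|$ is less than $1$. By independence, the conditional expectation of the sign of $\wh{f_n}$, given $X_1,\ldots,X_n$, is $w(X_1)\cdots w(X_n)$. Hence $\nu_n$ differs from its image under $y\mapsto-y$ by $O(\tau_n\varrho^n)$ in total variation. Together with \eqref{eq_local}, this shows that $\nu_n$ converges vaguely on $\R\setminus\{0\}$ to the measure $\alpha\dd y/(2|y|)$.

Fix $p\in(1,\alpha)$ and $t\in\R$. By \eqref{eq_nu} and \eqref{eq_uniform},
\[
\int\min\bigl(|\wh{f_n}|^2,|\wh{f_n}|^p\bigr)\ll_\ell\sum_{k\in\Z}\min\bigl(e^{(2-\alpha)k},e^{(p-\alpha)k}\bigr)<\infty.
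\]
So Theorem~\ref{theo_dual} applies to $tf_n$. The same series controls the contributions of small and large $|y|$ to $\Psi(t\wh{f_n})$, uniformly in $n$. We conclude that
\[
\Psi(t\wh{f_n})\longrightarrow\frac\alpha2\int_0^\infty\frac{\cos(2ty)-1}{y^{\alpha+1}}\dd y=-\frac12\Gamma(1-\alpha)\cos\Bigl(\frac{\pi\alpha}2\Bigr)|2t|^\alpha.
\]
L\'evy's continuity theorem completes the proof of Corollary~\ref{coro_cube}. \qed

\appendix

\section{The Fourier transform of a large ball}\label{sec_ball}

\begin{proposition}\label{propo_ball}
Let $c>e/2$, let $\Omega_n$ be the centered ball of volume $c^n$, and let $r_n$ be the radius of the ball of volume $1$. Then
\[
\liminf_{n\to\infty}c^{-n}\int_{|\xi|\leq r_n}|\wh{\one_{\Omega_n}}(\xi)|^2\dd\xi>0.
\]
\end{proposition}

\begin{proof}
Let $\nu=n/2$. The radius of $\Omega_n$ is $cr_n$, so
\[
\wh{\one_{\Omega_n}}(\xi)=(cr_n/|\xi|)^\nu J_\nu(2\pi cr_n|\xi|).
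\]
In polar coordinates, the quantity in the statement becomes
\[
2\nu\int_0^{z_n}J_\nu(\nu z)^2\frac{\dd z}z,\qquad z_n=\frac{2\pi cr_n^2}\nu.
\]
By Stirling's formula, $r_n^2\sim n/(2\pi e)$, and so $z_n\to2c/e>1$. Fix $1<z'<z''<2c/e$. Debye's expansion \cite[\S8.41]{Wa} gives
\[
J_\nu(\nu z)^2=\frac2{\pi\nu\sqrt{z^2-1}}\Bigl(\cos^2\Bigl(\nu\sqrt{z^2-1}-\nu\arccos\frac1z-\frac\pi4\Bigr)+o(1)\Bigr),
\]
uniformly for $z\in[z',z'']$. By the Riemann--Lebesgue lemma, the contribution of this interval tends to
\[
\frac2\pi\int_{z'}^{z''}\frac{\dd z}{z\sqrt{z^2-1}}>0.\qedhere
\]
\end{proof}

\section{Computation of the critical side}\label{sec_sinc}

The following integral is known, and we include a short derivation.

\begin{proposition}\label{propo_sinc}
We have $-\int_\R(\sinc x)^2\log\bigl((\sinc x)^2\bigr)\dd x=2(1-\gamma)$.
\end{proposition}

\begin{proof}
The identity $\sum_{k\in\Z}(x+k\pi)^{-2}=(\sin x)^{-2}$ gives
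\[
\int_\R\frac{\sin^2x}{x^2}\log(\sin^2x)\dd x=\int_0^\pi\log(\sin^2x)\dd x=-2\pi\log2.
\]
For $-2<s<0$, we have
\[
\int_0^\infty x^{s-1}\sin^2x\dd x=-2^{-s-1}\Gamma(s)\cos(\pi s/2).
\]
Differentiating at $s=-1$, we obtain
\[
\int_\R\frac{\sin^2x}{x^2}\log(x^2)\dd x=2\pi(1-\gamma-\log2).
\]
It remains to subtract the first formula from the last one and to divide by $\pi$.
\end{proof}

\end{document}
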